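\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumpBone}{Assumption B1}
\newtheorem*{assumpBzero}{Assumption B0}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tloc}{\Theta_{\mathrm{loc}}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of Model Selection Consistency\\ in an Annotated Graph Model for Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the annotated graph model of Stein and Leng, an $\ell_1$-penalized likelihood selects the nodes of a directed network that need degree parameters of their own. The known proof that this selection is consistent uses a primal-dual witness together with compatibility, dependency and incoherence conditions. This paper replaces these tools by three sign checks on the gradient over one box. The argument needs weaker sparsity assumptions and shows that no degree parameter is overestimated. We also examine the bound that Stein and Leng place on the linear predictors, which their proof treats as not binding. When it binds, we prove that the inclusion part of their theorem remains true and show by an example that the exclusion part can fail.
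\end{abstract}

\section{Introduction}

In many directed networks a few nodes send or receive far more links than their covariates explain, and one would like to find these nodes. \citet{SL} proposed the following model for this purpose. We observe an adjacency matrix $A\in\{0,1\}^{n\times n}$ and a covariate vector $Z_{ij}\in\R^p$ for each ordered pair $i\ne j$. Given the covariates, the links are independent, with
\begin{equation}\label{eq:model}
p_{ij}=P(A_{ij}=1\mid Z)=\sigma(\alpha_i+\beta_j+\mu+\gamma^TZ_{ij}),
\qquad \sigma(t)=\frac{\exp(t)}{1+\exp(t)}.
\end{equation}
The degree parameters $\alpha,\beta\in\R^n$ are non-negative and sparse, and they are estimated with an $\ell_1$ penalty. The main result of that paper, its Theorem 1, says that the estimator excludes every zero degree parameter and includes every sufficiently large one.

Model \eqref{eq:model} descends from the $\beta$-model \citep{CDS}, to which covariates were added by \citet{Graham} and \citet{Yan}. For undirected networks, sparse degree parameters have been estimated by $\ell_0$ methods \citep{CKL,SCW} and, in the presence of covariates, by an $\ell_1$ penalty \citep{SFL}.

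The only proof of the selection theorem that we know is the original one, which follows the primal-dual witness method of \citet{Wainwright} and \citet{RWL}. It solves an oracle problem on the true support, bounds the oracle's error through a compatibility condition, inverts a block of the Hessian, verifies incoherence and controls a Taylor remainder.

This paper gives a proof that uses none of these steps. The idea is that any two degree parameters share at most one link. Near the truth, the derivative of the objective in one of them is therefore determined, up to a small error, by that parameter and the penalty. The derivative is positive when the parameter exceeds its true value, and negative when the parameter is sufficiently far below it. These two signs, and a third for the unpenalized parameters, confine the estimator to a box. Both parts of the theorem can be read off from the result.

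Locating the minimizer of a convex function from its behaviour on the boundary of a neighbourhood is a classical device \citep{HP}. \citet{RWL} and \citet{SL} apply it to their oracle problems. The closest precedent for our argument is the proof of Theorem 2 in \citet{FL}, where the score equations on the true support are solved inside a hypercube by checking signs on its faces. The remaining coordinates are then handled there by an irrepresentable condition. Our box is asymmetric and involves all coordinates at once, so that no second stage is needed.

The original statement needs one correction. Its estimator is computed under a bound on the linear predictors, whereas the optimality conditions in its proof contain no multipliers for this bound. That proof therefore concerns the case in which the bound does not bind. We prove the whole theorem in this case, and we settle the remaining case as well: inclusion is still true, while exclusion is false in general.

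\subsection{Notation}

Let $m=n-1$ and $N=nm$. Put $\vartheta=(\alpha^T,\beta^T)^T$, $\xi=(\mu,\gamma^T)^T$ and $\theta=(\vartheta^T,\xi^T)^T$. A subscript $0$ marks true values. The true support is $S_0=\{k:\vartheta_{0,k}>0\}$, with $s_0=|S_0|$ and $s_+=s_0+p+1$. The selected set is $\hat S=\{k:\hat\vartheta_k>0\}$.

We identify the ordered pair $(i,j)$ with the set $e=\{i,n+j\}$ of the two coordinates of $\vartheta$ that it involves. Each $k\in\{1,\dots,2n\}$ then belongs to exactly $m$ pairs, and its partners in these pairs are distinct. For $e=\{k,l\}$ let
\[
x_e=(1,Z_e^T)^T,\qquad (D\theta)_e=\vartheta_k+\vartheta_l+x_e^T\xi,\qquad p_e=\sigma((D\theta_0)_e).
\]
We write $a\vee a'=\max\{a,a'\}$. The letter $C$ stands for positive constants that do not depend on $n$ or on the data.

\section{Estimation}

The negative log-likelihood is $\mathcal L(\theta)=\sum_e\{\log(1+\exp((D\theta)_e))-A_e(D\theta)_e\}$. On the parameter space $\Theta=[0,\infty)^{2n}\times\R^{p+1}$, the penalized likelihood problem is
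\begin{equation}\label{eq:global}
\argmin_{\theta\in\Theta}\ \frac1N\mathcal L(\theta)+\lambda\|\vartheta\|_1 .
\end{equation}
Network sparsity is measured by a non-random $\rho_n\in(0,1/2]$ such that $\rho_n\le p_e\le1-\rho_n$ for all $e$. Equivalently, $\|D\theta_0\|_\infty\le r_{n,0}$, where $\sigma(-r_{n,0})=\rho_n$. \citet{SL} introduce \eqref{eq:global} and state their theory for its local version
\begin{equation}\label{eq:local}
\argmin_{\theta\in\Tloc}\ \frac1N\mathcal L(\theta)+\lambda\|\vartheta\|_1,
\qquad \Tloc=\{\theta\in\Theta:\|D\theta\|_\infty\le r_n\}.
\end{equation}
We say that the bound $r_n$ \emph{does not bind} at a solution $\hat\theta$ of \eqref{eq:local} if $\hat\theta$ also solves \eqref{eq:global}. By convexity this is so whenever $\|D\hat\theta\|_\infty<r_n$.

We use three multiples of the penalty,
\[
\bar\lambda=\sqrt n\,\lambda,\qquad \tau=n\lambda,\qquad \delta=\frac{8\tau}{\rho_n}.
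\]
The first is the rescaled penalty of \citet{SL}, the second is the penalty per potential link of a node, and the third will bound the error of each degree parameter. Note that $N\bar\lambda^2=m\tau^2$. On $\Theta$, the objective multiplied by $N$ is the smooth convex function
\[
F(\theta)=\mathcal L(\theta)+m\tau\sum_{k=1}^{2n}\vartheta_k .
\]

\section{Theory}

The following assumptions are taken from \citet{SL}, with their numbering. We omit their compactness condition on $\gamma_0$ and their upper eigenvalue bound, which we do not need.

\begin{assumption}\label{as:Z}
The dimension $p$ is fixed. The vectors $Z_e$ are independent and centred, and their entries are bounded in absolute value by a constant $c$. The eigenvalues of $N^{-1}\sum_e\E[Z_eZ_e^T]$ are at least a constant $c_{\min}\in(0,1/2)$.
\end{assumption}

\begin{assumption}\label{as:r}
$r_n\ge r_{n,0}$, so that $\theta_0\in\Tloc$.
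\end{assumption}

\begin{assumption}\label{as:lambda}
$N\bar\lambda^2/18-\log n\to\infty$.
\end{assumption}

\begin{assumpBone}
$\sqrt n\,s_+^2\bar\lambda\rho_n^{-2}=s_+^2\tau\rho_n^{-2}\to0$.
\end{assumpBone}

Our main argument uses only the following weaker balancing assumption.

\begin{assumpBzero}
$\tau/\rho_n\to0$ and $s_+/(n\rho_n^2)\to0$.
\end{assumpBzero}

Assumption \ref{as:lambda} gives $\tau\ge n^{-1/2}$ for large $n$. Both quantities in B0 are then at most $s_+^2\tau\rho_n^{-2}$, so Assumptions \ref{as:lambda} and B1 imply B0. In particular, $\delta\to0$.

\subsection{Model selection consistency}

All our bounds hold on a single event $\Omega$, defined in Appendix \ref{app:noise}. Its complement has probability at most
\[
\pi_n=4n\exp\Big(-\frac{N\bar\lambda^2}{18}\Big)
+2(p+1)\exp\Big(-\frac{2N\bar\lambda^2}{1\vee c^2}\Big)
+p(p+3)\exp\Big(-\frac{Nc_{\min}^2}{8(p+1)^2(c^2\vee c^4)}\Big),
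\]
which tends to zero by Assumption \ref{as:lambda}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:Z}, \ref{as:r}, \ref{as:lambda} and B1 hold and let $n$ be large. With probability at least $1-\pi_n$, problem \eqref{eq:local} has a solution, and every solution $\hat\theta$ has the following properties.
\begin{enumerate}
\item \emph{Exclusion.} $\hat S\subseteq S_0$, provided the bound $r_n$ does not bind at $\hat\theta$. This proviso holds automatically if $\|D\theta_0\|_\infty\le r_n-3\delta$.
\item \emph{Inclusion.} $\{k:\vartheta_{0,k}>2\delta\}\subseteq\hat S$, whether or not the bound binds. In particular, if $\bar\lambda\le C_0\sqrt{\log(n)/N}$, then
\[
\Big\{k:\vartheta_{0,k}>16\sqrt2\,C_0\,\rho_n^{-1}\sqrt{\log(n)/n}\Big\}\subseteq\hat S .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is Theorem 1 of \citet{SL}, with the proviso that is implicit in its proof made explicit. Indeed, any point satisfying the Karush--Kuhn--Tucker equations used there solves \eqref{eq:global}. A vanishing margin $3\delta$ guarantees the proviso, and Proposition \ref{prop:example} shows that it cannot be deleted. Each term of $\pi_n$ is at most the corresponding term of the failure probability in the original proof.
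\end{remark}

The theorem rests on the following two-sided bound.

\begin{proposition}\label{prop:box}
Let Assumptions \ref{as:Z}, \ref{as:lambda} and B0 hold and let $n$ be large. On $\Omega$, problem \eqref{eq:global} has a solution, and every solution satisfies $\|D(\hat\theta-\theta_0)\|_\infty\le3\delta$ and
\begin{equation}\label{eq:sandwich}
\vartheta_{0,k}-\delta<\hat\vartheta_k\le\vartheta_{0,k},\qquad k=1,\dots,2n.
\end{equation}
\end{proposition}

The upper bound in \eqref{eq:sandwich} gives exclusion and the lower bound gives inclusion. To prove it, we minimize $F$ over a box in which each $\vartheta_k$ may fall below its true value by $\delta$, but may exceed it only by $\delta/(2n)$. Because of non-negativity, only $s_0$ coordinates can fall at all. The total error of all $2n$ coordinates is thus at most $s_+\delta$, which is too small for them to disturb one another.

\begin{remark}
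Take $\bar\lambda\asymp\sqrt{\log(n)/N}$. For bounded $s_0$, Assumption B1 requires $\rho_n\gg(\log(n)/n)^{1/4}$, while B0 requires only $\rho_n\gg(\log(n)/n)^{1/2}$. For constant $\rho_n$, Assumption B1 requires $s_0=o((n/\log n)^{1/4})$, while B0 allows $s_0=o(n)$.
\end{remark}

\subsection{When the bound binds}

Assumption \ref{as:r} allows $\|D\theta_0\|_\infty=r_n$, and the solutions of \eqref{eq:global} may then lie outside $\Tloc$. The next two results treat this case, which the original proof does not cover. The first shows that the degree parameters are still estimated uniformly well.

\begin{proposition}\label{prop:binding}
Let Assumptions \ref{as:Z}, \ref{as:r}, \ref{as:lambda} and B1 hold, let $r_n\le r_{n,0}+\log2$, and let $n$ be large. On $\Omega$, problem \eqref{eq:local} has a solution, and every solution satisfies $\|\hat\vartheta-\vartheta_0\|_\infty<2\delta$.
\end{proposition}

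The second shows that small false positives do occur, even for an Erd\H{o}s--R\'enyi graph.

\begin{proposition}\label{prop:example}
Let $p=1$ and let the $Z_e$ be independent and uniform on $[-1,1]$. Take $\vartheta_0=0$, $\gamma_0=0$, $\mu_0=-1$, $r_n=r_{n,0}=1$ and $\bar\lambda=5\sqrt{\log(n)/N}$. Then Assumptions \ref{as:Z}, \ref{as:r}, \ref{as:lambda} and B1 hold and $S_0=\emptyset$. With probability at least $1/12-o(1)$, every solution of \eqref{eq:local} has $\hat S\ne\emptyset$.
\end{proposition}

\section{Discussion}

The proof of Proposition \ref{prop:box} uses two features of the model: the degree parameters are non-negative, and any two of them share at most one link. The proposition also yields the existence of the estimator, so the theory of model selection has no need for the bound $r_n$. In view of Proposition \ref{prop:example}, it is better left out. We have kept the penalty level of \citet{SL}, which ignores the small variance of the links in a sparse network. Whether a smaller penalty permits selection below $\rho_n\asymp\sqrt{\log(n)/n}$ is not addressed here.

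\appendix

\section{Proof of Theorem \ref{thm:main}}

\subsection{Controlling the noise}\label{app:noise}

Put $\varepsilon_k=m^{-1}\sum_{e\ni k}(A_e-p_e)$ and $\zeta=N^{-1}\sum_e(A_e-p_e)x_e$. Let $\Omega$ be the event that
\begin{equation}\label{eq:event}
\max_k|\varepsilon_k|\le\frac\tau6,\qquad
\|\zeta\|_2\le\tau\sqrt{\frac{p+1}{n}},\qquad
\frac1N\sum_ex_ex_e^T\succeq\frac{c_{\min}}2I_{p+1}.
\end{equation}

\begin{lemma}\label{lem:noise}
Under Assumption \ref{as:Z}, $P(\Omega)\ge1-\pi_n$.
\end{lemma}

\begin{proof}
By the inequality of \citet{Hoeffding}, an average of $q$ independent variables, each confined to an interval of length $\ell$, differs from its mean by more than $t$ with probability at most $2\exp(-2qt^2/\ell^2)$. Apply it with a union bound to:
\begin{itemize}
\item the $2n$ variables $\varepsilon_k$, given $Z$, with $q=m$, $\ell=1$ and $t=\tau/6$;
\item the $p+1$ entries of $\zeta$, given $Z$, with $q=N$, $\ell=1\vee c$ and $t=\bar\lambda=\tau/\sqrt n$;
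\item the $p(p+3)/2$ random entries of $N^{-1}\sum_ex_ex_e^T$ on or above the diagonal, with $q=N$, $\ell=2(c\vee c^2)$ and $t=c_{\min}/(2p+2)$.
\end{itemize}
This gives the three terms of $\pi_n$. In the last case the matrix is within $c_{\min}/2$ of its mean in spectral norm, and its mean is at least $c_{\min}I_{p+1}$ because the $Z_e$ are centred.
\end{proof}

\subsection{The gradient}

Let $b=\sqrt{1+pc^2}$, so that $\|x_e\|_2\le b$. For $\theta\in\Theta$ and $e=\{k,l\}$ write
\[
u=\vartheta-\vartheta_0,\qquad v=\xi-\xi_0,\qquad \Delta_e=(D(\theta-\theta_0))_e=u_k+u_l+x_e^Tv .
\]
By the mean value theorem, $\sigma((D\theta)_e)-p_e=w_e\Delta_e$, where $w_e$ is the value of $\sigma'$ at a point between $(D\theta_0)_e$ and $(D\theta)_e$. Hence
\begin{equation}\label{eq:gradient}
\frac1m\frac{\partial F}{\partial\vartheta_k}=\tau-\varepsilon_k+\frac1m\sum_{e\ni k}w_e\Delta_e,
\qquad
\frac1N\nabla_\xi F=-\zeta+\frac1N\sum_ew_e\Delta_ex_e .
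\end{equation}
On $[-r_{n,0},r_{n,0}]$ we have $\sigma'=\sigma(1-\sigma)\ge\rho_n/2$, and everywhere $|(\log\sigma')'|=|1-2\sigma|\le1$. Therefore
\begin{equation}\label{eq:weights}
\rho_n/4\le w_e\le1/4\qquad\text{whenever }\|D\theta\|_\infty\le r_{n,0}+\log2 .
\end{equation}

\subsection{Three sign checks}

\begin{proof}[Proof of Proposition \ref{prop:box}]
By Assumption B0, for large $n$,
\begin{equation}\label{eq:large}
3\delta\le\log2,\qquad s_+\delta\le m\tau,\qquad
\tau\sqrt{\frac{p+1}n}+\frac{bs_+\delta}{4n}<\frac{c_{\min}\rho_n\tau}{8b}.
\end{equation}
Consider the compact convex set
\[
K=\Big\{\theta\in\Theta:\ -\delta\le u_k\le\frac{\delta}{2n}\ \text{ for all }k,\quad b\|v\|_2\le\tau\Big\},
\]
which contains $\theta_0$, and let $\theta\in K$. Since $u_k<0$ is possible only for $k\in S_0$, we have $\|u\|_1\le s_0\delta+\delta\le s_+\delta$. Also $|\Delta_e|\le2\delta+\tau\le3\delta$, so \eqref{eq:weights} applies.

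Let $\bar w_k=m^{-1}\sum_{e\ni k}w_e\ge\rho_n/4$. Separating the term $u_k$ from each $\Delta_e$ in \eqref{eq:gradient} gives
\begin{equation}\label{eq:key}
\Big|\frac1m\frac{\partial F}{\partial\vartheta_k}-\tau-\bar w_ku_k\Big|
\le|\varepsilon_k|+\frac14\Big(\frac{\|u\|_1}m+b\|v\|_2\Big)\le\frac\tau6+\frac\tau2<\tau .
\end{equation}
In each of the following cases, $\theta$ does not minimize $F$ over $K$.
\begin{enumerate}
\item[(i)] \emph{Some $u_k>0$.} By \eqref{eq:key}, $\partial F/\partial\vartheta_k>0$. A small decrease of $\vartheta_k$ stays in $K$ and lowers $F$.
\item[(ii)] \emph{Some $u_k=-\delta$.} Then $\bar w_ku_k\le-2\tau$, so $\partial F/\partial\vartheta_k<0$ by \eqref{eq:key}. A small increase of $\vartheta_k$ stays in $K$ and lowers $F$.
\item[(iii)] \emph{$b\|v\|_2=\tau$.} We have $\sum_{e=\{k,l\}}|u_k+u_l|\le m\|u\|_1$, so \eqref{eq:event}--\eqref{eq:large} give
\[
\frac1Nv^T\nabla_\xi F\ge\|v\|_2\Big(\frac{c_{\min}\rho_n}8\|v\|_2-\|\zeta\|_2-\frac{b\|u\|_1}{4n}\Big)>0 .
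\]
A small move of $\xi$ towards $\xi_0$ stays in $K$ and lowers $F$.
\end{enumerate}
Let $\theta^*$ minimize $F$ over $K$ and take any $\theta\in\Theta\setminus K$. The segment from $\theta^*$ to $\theta$ lies in $\Theta$, so its last point $\theta'$ in $K$ falls under one of the three cases. Thus $F(\theta')>F(\theta^*)$, and convexity gives $F(\theta)>F(\theta^*)$. The solutions of \eqref{eq:global} are therefore exactly the minimizers over $K$. They satisfy $|\Delta_e|\le3\delta$ because they lie in $K$, and \eqref{eq:sandwich} by (i) and (ii).
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:noise} we may work on $\Omega$. A solution at which the bound does not bind satisfies \eqref{eq:sandwich}, which gives both exclusion and inclusion. If $\|D\theta_0\|_\infty\le r_n-3\delta$, Proposition \ref{prop:box} places all solutions of \eqref{eq:global} in $\Tloc$, so \eqref{eq:global} and \eqref{eq:local} have the same non-empty set of solutions. Otherwise $r_n<r_{n,0}+3\delta\le r_{n,0}+\log2$, and existence and inclusion follow from Proposition \ref{prop:binding}. Finally, $\bar\lambda\le C_0\sqrt{\log(n)/N}$ implies $2\delta\le16C_0\rho_n^{-1}\sqrt{\log(n)/m}$, and $m\ge n/2$.
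\end{proof}

\section{Proofs for a binding bound}

\subsection{Proof of Proposition \ref{prop:binding}}

On a sublevel set of $F$ in $\Tloc$, the vector $\vartheta$ is bounded because $\mathcal L\ge0$. So is each $x_e^T\xi$, and hence so is $\xi$ by \eqref{eq:event}. A solution therefore exists. Let $u,v,\Delta_e,w_e$ refer to any solution $\hat\theta$, and note that \eqref{eq:weights} applies. Suppose that $M=\|u\|_\infty\ge2\delta$. We shall find a feasible direction of descent.

\medskip\noindent\textbf{Step 1: The total error is small.}
This is the basic inequality of LASSO theory \citep[Chapter 6]{BvdG} in gradient form. Put $Q^2=m^{-1}\sum_e\Delta_e^2$. Since $\theta_0$ is feasible, $(\hat\theta-\theta_0)^T\nabla F(\hat\theta)\le0$. By \eqref{eq:gradient}, this reads
\[
\frac1m\sum_ew_e\Delta_e^2+\sum_k(\tau-\varepsilon_k)u_k\le n\zeta^Tv .
\]
At most $s_0$ of the $u_k$ are negative, and $5\tau/6\le\tau-\varepsilon_k\le7\tau/6$. Hence
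\begin{equation}\label{eq:basic}
\frac{\rho_n}4Q^2+\frac{5\tau}6\|u\|_1\le2\tau s_0M+C\tau\sqrt n\,\|v\|_2 .
\end{equation}
By \eqref{eq:event}, the identity $x_e^Tv=\Delta_e-u_k-u_l$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:v}
\frac{c_{\min}}{2b}\|v\|_2\le\frac1N\sum_e|x_e^Tv|\le\frac Q{\sqrt n}+\frac{\|u\|_1}n .
\end{equation}
For large $n$, the last term of \eqref{eq:basic} is thus at most
\[
C\tau Q+\frac\tau3\|u\|_1\le\frac{\rho_n}8Q^2+\frac{2C^2\tau^2}{\rho_n}+\frac\tau3\|u\|_1 .
\]
As $\tau/\rho_n\le M$, we obtain $\rho_nQ^2+\tau\|u\|_1\le C\tau s_+M$. So $\|u\|_1\le Cs_+M$ and $Q^2\le Cs_+M^2$, and \eqref{eq:v} gives $\|v\|_2\le Cs_+M/\sqrt n$. Assumptions \ref{as:lambda} and B1 imply $s_+^2/\sqrt n\to0$, whence $s_+\|v\|_2=o(M)$.

\medskip\noindent\textbf{Step 2: The largest errors can be reduced together.}
The set $H=\{k:|u_k|>M/4\}$ has at most $Cs_+$ elements. Consider the intervals $[\,|u_k|,\,|u_k|+b\|v\|_2\,]$. Those with $k\in H$ have total length $o(M)$, and the others end below $3M/4$. So some $t\in(3M/4,M)$ lies in none of them, and for every $k$,
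\[
\text{either}\quad |u_k|>t\quad\text{or}\quad|u_k|<t-b\|v\|_2 .
\]
Let $J=\{k:|u_k|>t\}$, a non-empty subset of $H$. Put $h_k=\operatorname{sign}(u_k)$ for $k\in J$ and $h_k=0$ otherwise.

If $h_k+h_l\ne0$ for a pair $e=\{k,l\}$, then either both indices lie in $J$ and have the same sign, or exactly one lies in $J$. In both cases $u_k+u_l$ has the sign of $h_k+h_l$ and exceeds $b\|v\|_2$ in absolute value, so $(h_k+h_l)\Delta_e>0$. A small step from $\hat\vartheta$ in the direction $-h$ therefore moves every coordinate and every linear predictor either towards its true value or not at all. Such a step is feasible, so $h^T\nabla_\vartheta F(\hat\theta)\le0$.

On the other hand, each $k\in J$ has at least $m-|H|$ partners $l\notin H$. For these pairs $(h_k+h_l)\Delta_e\ge M/2-b\|v\|_2$, and for all other pairs $(h_k+h_l)\Delta_e\ge0$. By \eqref{eq:gradient},
\[
\frac{h^T\nabla_\vartheta F(\hat\theta)}{m|J|}
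\ge\frac{m-|H|}m\cdot\frac{\rho_n}4\Big(\frac M2-b\|v\|_2\Big)-\frac{7\tau}6
=(1-o(1))\frac{\rho_nM}8-\frac{7\tau}6 .
\]
Since $\rho_nM/8\ge2\tau$, this is positive for large $n$, a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:example}}

Here $p_e=\rho_n=\sigma(-1)$, $s_+=2$, $c_{\min}=1/3$, $N\bar\lambda^2=25\log n$ and $\tau\to0$, so the assumptions hold. Define
\[
T_1=\sum_e(p_e-A_e),\qquad T_2=\sum_e(A_e-p_e)(1+Z_e).
\]
By the central limit theorem, $(T_1,T_2)/\sqrt N$ converges to a centred normal vector with correlation $-\sqrt3/2$. Since $m\tau/\sqrt N\to0$, the event $\Omega\cap\{T_1>2m\tau,\ T_2>0\}$ has limiting probability
\[
\frac14+\frac{\arcsin(-\sqrt3/2)}{2\pi}=\frac1{12}.
\]
We work on this event and assume that the $Z_e$ are distinct, which holds almost surely.

First, $\theta_0$ does not solve \eqref{eq:local}. Increasing $\mu$ and $\gamma$ by the same small amount is feasible because $1+Z_e\ge0$, and the derivative of $F$ in this direction is $-T_2<0$.

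Now suppose that a solution has $\hat\vartheta=0$. If two of its linear predictors $\hat\mu+\hat\gamma Z_e$ were equal to $-1$, we would have $\hat\gamma=0$ and $\hat\mu=-1$, that is, $\hat\theta=\theta_0$. So at most one pair attains the lower bound. Let $i$ be its sender, or any node if there is no such pair. Increase $\alpha_i$ and decrease $\mu$ by the same small amount. This fixes the predictors of the pairs sent by $i$ and slightly lowers the others, so it is feasible. Since $\sigma((D\hat\theta)_e)\ge\sigma(-1)=p_e$, the derivative of $F$ in this direction is
\[
m\tau-\sum_{e\not\ni i}\big\{\sigma((D\hat\theta)_e)-A_e\big\}
\le m\tau-T_1-m\varepsilon_i\le\frac76m\tau-T_1<0 .
\]
This contradicts the optimality of $\hat\theta$. \qed

\end{document}
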